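\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\tm}{\widetilde m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\title[Overdetermined problems in periodic media]{A short existence proof for semilinear overdetermined problems in periodic media}
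\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enciso, Hidalgo-Palencia and Ros-Oton proved that a general class of semilinear overdetermined problems with periodic coefficients has positive solutions on bounded open sets of any prescribed volume. The boundary is smooth for $n\le4$, and smooth outside a set of codimension at least~$5$ in general. We give a short proof of this theorem. The main step is an elementary inequality that removes the volume constraint at the cost of an error quadratic in the change of volume. We also pose the variational problem on countably many copies of~$\R^n$, so that no estimate has to be uniform over a family of minimizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elliptic equation with both Dirichlet and Neumann data can only be solved on special domains. For $-\Delta v=f(v)$ with $v>0$, zero boundary values and constant normal derivative, Serrin~\cite{S} showed that the only smooth bounded ones are balls. When the equation depends on the position there is no such model, and it is not obvious that any domain works.

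Small domains were constructed by perturbing balls, for instance in~\cite{PS,DEP}. Variational constructions in the spirit of Alt and Caffarelli~\cite{AC} were carried out in~\cite{AAC,GS,L}, in situations where a boundary datum or the sign of the source keeps the solution in place. Enciso, Hidalgo-Palencia and Ros-Oton~\cite{EHR} obtained domains of every volume for nonnegative sources and periodic coefficients. The purpose of this paper is to give a simpler proof of their result.

\subsection{Main results}

Given $m>0$, we look for a bounded open set $\Omega\subset\R^n$, a constant $\Lambda>0$ and a function $u>0$ on $\Omega$ such that
\begin{equation}\label{eq:problem}
\begin{cases}
-\dv(A(x)\nabla u)=f(x,u)&\text{in }\Omega,\\
u=0,\quad A(x)\nabla u\cdot\nabla u=\Lambda\,q(x)&\text{on }\partial\Omega,
\end{cases}
\qquad\qquad \int_\Omega q\,dx=m.
\end{equation}
The hypotheses on $A$, $q$ and $f$ are listed in Definition~\ref{def:adm}. They are those of~\cite{EHR}, up to the correction of one constant (Remark~\ref{rem:constant}).

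\begin{theorem}[\cite{EHR}]\label{th:low}
Let $n\le4$ and $m>0$, and let $A,q,f$ be smooth, admissible and periodic. Then~\eqref{eq:problem} has a solution with $\partial\Omega$ smooth and $u\in C^\infty(\overline\Omega)$.
\end{theorem}

The solution is found by minimization. Put $F(x,t):=\int_0^tf(x,\tau)\,d\tau$ and
\[
\F(v):=\int\big(A\nabla v\cdot\nabla v-2F(x,v)\big)\,dx,\qquad V(v):=\int_{\{v>0\}}q\,dx,
\]
and let $\K(\R^n):=\{v\in H^1(\R^n):v\ge0,\ V(v)\le m\}$. We write $n^*$ for the first dimension in which the classical one-phase problem has a singular minimizing cone. By~\cite{CJK,JS}, $n^*\ge5$.

\begin{theorem}[\cite{EHR}]\label{th:main}
Let $m>0$ and let $A,q,f$ be admissible and periodic. Then $\F$ attains its minimum on $\K(\R^n)$. Every minimizer $u$ is Lipschitz, the set $\Omega:=\{u>0\}$ is open and bounded, and~\eqref{eq:problem} holds for some $\Lambda>0$, with the Neumann condition understood in the viscosity sense. Moreover, $\partial\Omega$ is the disjoint union of two sets $\Reg$ and $\Sing$ with the following properties.
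\begin{enumerate}
\item $\Reg$ is open in $\partial\Omega$. It is a $C^{1,\alpha}$ hypersurface for some $\alpha>0$, and the Neumann condition holds on it classically. If $A,q,f$ are smooth, then $\Reg$ is smooth and $u\in C^\infty(\Omega\cup\Reg)$.
\item $\Sing$ is closed. It is empty if $n<n^*$, finite if $n=n^*$, and of Hausdorff dimension at most $n-n^*$ if $n>n^*$.
\end{enumerate}
In particular, $\Sing$ is empty for $n\le4$, at most finite for $n=5$, and of dimension at most $n-5$ for $n\geq5$.
\end{theorem}

The recent preprint~\cite{OAI} gives $n^*=7$, which would extend Theorem~\ref{th:low} to $n\le6$. We do not rely on it.

\subsection{Comments on the proof and on earlier work}

Our argument departs from~\cite{EHR} in four places.

The first is the volume constraint. In~\cite{EHR} one shows that a minimizer minimizes $\F+\Lambda V$ in small balls $B_r$ up to an error $o(r^n)$. This is done by adapting~\cite[Chapter~11]{V}, which develops the method of~\cite{B,BL} (see also~\cite{RTV}) and requires a family of auxiliary constrained problems and the convergence of their multipliers. We prove instead that
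\begin{equation}\label{eq:intro}
\F(u)+\Lambda V(u)\le\F(v)+\Lambda V(v)+C\,\big(V(v)-V(u)\big)^2
\end{equation}
for every competitor $v$ that differs from $u$ in a small ball. It suffices to restore the volume by a deformation supported elsewhere, and to Taylor expand. Such deformations are a classical device for isoperimetric problems~\cite{Alm,GMT}, and are used in shape optimization in~\cite{DLPV,MTV}. What matters here is to keep the exact first order term and the quadratic remainder.

The second is the Lipschitz bound. As in~\cite[Lemma~3.2]{AC}, we compare $u$ with a harmonic replacement, and we estimate the gain of energy by the inequalities of Hopf and Hardy. This one estimate shows that $\Omega$ is open, that $u$ is Lipschitz, that $\Lambda>0$ and that $V(u)=m$. Elliptic measure, Green's functions and mean value formulas are not needed. The idea of deducing $\Lambda>0$ from Hopf's lemma is taken from~\cite{EHR}, and the non-degeneracy argument is that of David and Toro~\cite{DT}.

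The third is the blow-up analysis. The error in~\eqref{eq:intro} is $O(r^{2n})$, which is a power rate. Weiss's formula~\cite{W} therefore follows from a comparison with the homogeneous extension, as it does for almost minimizers in~\cite{DET,T}. We need neither a domain variation identity nor the strong convergence of blow-ups.

The fourth is existence. In~\cite{EHR} the source is cut off outside a large ball, and the estimates must be independent of the cut-off. We minimize on countably many copies of $\R^n$, where nothing is lost at infinity. We then show that the minimizer has bounded support and move its pieces into one copy. This is the scheme used for periodic isoperimetric problems in~\cite{GN,CGN}. It lets all constants depend on the minimizer. In exchange it gives no a priori bound on the diameter of $\Omega$, which Theorem~\ref{th:main} does not assert.

Apart from linear elliptic theory, we quote two results on free boundaries, both also used in~\cite{EHR}: the theory of minimizers of the constant coefficient Alt--Caffarelli functional, and the flatness theorem of~\cite{DFS}. They are stated as Theorems~\ref{th:AC} and~\ref{th:DFS}. No result of~\cite{EHR} is used.

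Section~\ref{sec:hyp} contains the hypotheses and the linear estimates. We prove~\eqref{eq:intro} in Section~\ref{sec:pen}, and deduce the basic properties of minimizers in Section~\ref{sec:lip}. Section~\ref{sec:fb} deals with the free boundary. Minimizers are constructed in Section~\ref{sec:proof}, which completes the proof.

\section{Hypotheses and preliminary estimates}\label{sec:hyp}

\subsection{The hypotheses}

Let $\lambda_1(B^{s})$ denote the first Dirichlet eigenvalue of the Laplacian on a ball of volume $s$.

\begin{definition}[Admissible and periodic data]\label{def:adm}
We call $A,q,f$ \emph{admissible} if (H1)--(H4) below hold for some positive constants $\lambda,\underline q,\overline q$ and nonnegative constants $N,N',M',b$. We call them \emph{periodic} if (H5) holds.
\begin{enumerate}
\item[(H1)] $A,q\in C^{1,1}(\R^n)$, the matrix $A$ is symmetric, $\lambda I\le A\le\lambda^{-1}I$, and $\underline q\le q\le\overline q$.
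\item[(H2)] $F\in C^{1,1}_{\rm loc}(\R^n\times[0,\infty))$ and $0\le f(x,t)\le N'+M't$.
\item[(H3)] $F(x,t)\le N+bt^2$, where $2b<\lambda\,\lambda_1(B^{\tm})$ and $\tm:=m/\underline q$.
\item[(H4)] $\F(v)<0$ for some $v\in\K(\R^n)$.
\item[(H5)] For some $T>0$, the functions $A,q,f$ are $T\Z^n$-periodic in $x$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:constant}
In~\cite{EHR}, condition (H3) is printed with $B^m$ in place of $B^{\tm}$, although the Poincar\'e inequality used there is the one for $B^{\tm}$. If $\underline q\ge1$, the printed condition implies ours. If $\underline q<1$, the correction is necessary. Indeed, take $A=I$, $q\equiv\underline q$, $\lambda$ close to $1$, and $F=bt^2$ with $\lambda_1(B^{\tm})<2b<\lambda\lambda_1(B^m)$. Then $\F$ is unbounded below along the multiples of the first eigenfunction of $B^{\tm}$. The upper bound on $\partial_tf$ assumed in~\cite{EHR} will not be needed.
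\end{remark}

As usual, the Neumann condition holds \emph{in the viscosity sense} if the following is true for every $x_0\in\partial\Omega$ and every smooth $\varphi$ with $\varphi(x_0)=0$. If $\varphi\le u$ near $x_0$, then $A\nabla\varphi\cdot\nabla\varphi\le\Lambda q$ at $x_0$. If $\varphi_+\ge u$ near $x_0$, the opposite inequality holds.

We take $n\ge2$. The case $n=1$ is covered by Remark~\ref{rem:one}.

\subsection{Generalized minimizers}

Let $X:=\R^n\times\N$. We call each copy of $\R^n$ in $X$ a \emph{sheet}, and regard different sheets as infinitely far apart. The coefficients are the same on all sheets. We define $\F$, $V$ and
\[
\K(X):=\{v\in H^1(X):v\ge0,\ V(v)\le m\}
\]
by integrating over $X$. A \emph{generalized minimizer} is a minimizer of $\F$ on $\K(X)$. Identifying $\R^n$ with the first sheet, we have $\K(\R^n)\subset\K(X)$. Note that $|\{v>0\}|\le\tm$ for all $v\in\K(X)$.

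\subsection{Linear estimates}

Write $\cL:=-\dv(A\nabla\,\cdot\,)$, with equations and inequalities understood weakly. Let $B_r$ be a ball of radius $r\le1$ with any center, let $\delta(y):=\dist(y,\partial B_r)$, and let $w\in H^1(B_r)$ and $K\ge0$. The following facts hold with constants depending only on $n$, $A$ and $M'$.
\begin{enumerate}
\item[(E1)] If $w\ge0$ and $\cL w\le M'w+K$, then $\sup_{B_{r/2}}w\le C(r^{-n/2}\|w\|_{L^2(B_r)}+Kr^2)$.
\item[(E2)] If $w\in H^1_0(B_r)$ and $\cL w\le K$, then $w\le CKr^2$.
\item[(E3)] If $w\ge0$ and $\cL w=0$, then $\sup_{B_{r/2}}w\le C\inf_{B_{r/2}}w$.
\item[(E4)] If $|\cL w|\le K$, then $w\in C^1(B_r)$ and $\sup_{B_{r/2}}|\nabla w|\le C(r^{-1}\sup_{B_r}|w|+Kr)$.
\item[(E5)] If $w\ge0$ and $\cL w\ge0$, then $w\ge c\,(\inf_{B_{r/2}}w)\,\delta/r$ in $B_r$.
\item[(E6)] If $w\in H^1_0(B_r)$, then $\int_{B_r} w^2/\delta^2\le4\int_{B_r}|\nabla w|^2$.
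\end{enumerate}
Items (E1)--(E4) are Theorems 8.17, 8.16, 8.20 and 8.32 of~\cite{GT}, and (E6) is Hardy's inequality~\cite{BM}. Item (E5) is Hopf's lemma. To prove it, center the ball at $0$ and compare $w$ on $B_r\setminus B_{r/2}$ with a multiple of $e^{-\beta|y|^2/r^2}-e^{-\beta}$. Since $A$ is Lipschitz, this function is a subsolution there for large $\beta$.

\section{Almost minimality for a penalized energy}\label{sec:pen}

The existence of generalized minimizers is proved in Section~\ref{sec:proof}, independently of what follows.

\begin{assumption}
In Sections~\ref{sec:pen}--\ref{sec:fb}, the data are admissible and periodic, and $u$ is a generalized minimizer. Constants may depend on the data and on $u$, but not on the points or radii under consideration.
\end{assumption}

By (H4), $u\not\equiv0$.

\begin{lemma}[Boundedness]\label{lem:bounded}
The function $u$ is bounded, and $\cL u\le f(x,u)\le M$ in $X$, where $M:=N'+M'\|u\|_{L^\infty}$.
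\end{lemma}

\begin{proof}
Let $0\le\phi\in C_c^\infty(X)$ and $t>0$. Since $(u-t\phi)_+\in\K(X)$,
\[
0\le-2\int A\nabla u\cdot\nabla\phi+O(t)+\frac2t\int\big(F(x,u)-F(x,(u-t\phi)_+)\big).
\]
Letting $t\to0$ and using (H2) and dominated convergence, we get $\cL u\le f(x,u)\le M'u+N'$. Now (E1) on unit balls gives $u\le C(\|u\|_{L^2(X)}+1)$.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}[Penalization with quadratic error]\label{prop:pen}
There are $\Lambda\ge0$, $C_0>0$ and $r_0\in(0,1]$ with the following property. If $0\le v\in H^1(X)$ coincides with $u$ outside a ball of radius at most $r_0$, then
\begin{equation}\label{eq:pen}
\F(u)\le\F(v)+\Lambda s+C_0s^2,\qquad\text{where }s:=V(v)-V(u).
\end{equation}
Moreover, if $\Lambda>0$ then $V(u)=m$.
\end{proposition}

\begin{proof}
\emph{Step 1: Two ways of adjusting the volume.} Fix a sheet on which $P:=\{u>0\}$ has positive measure. The support of the distribution $\nabla\mathbf 1_P$ contains at least two points. Otherwise $\mathbf 1_P$ would be a.e.\ constant on each component of the complement of a point, which is impossible because $0<|P|<\infty$. Hence there are smooth vector fields $\eta_1,\eta_2$, with disjoint compact supports $K_1,K_2$, such that $\int_P\dv\eta_i=1$.

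Fix $i$. For small $|t|$, the map $\Phi_t:=\mathrm{id}+t\eta_i/q$ is a $C^1$ diffeomorphism, equal to the identity outside $K_i$. Let $u_t:=u\circ\Phi_t^{-1}$. Changing variables,
\begin{align*}
V(u_t)&=\int_{\{u>0\}}q(\Phi_t)\det D\Phi_t,\\
\F(u_t)&=\int\Big(A(\Phi_t)\,D\Phi_t^{-\mathsf T}\nabla u\cdot D\Phi_t^{-\mathsf T}\nabla u-2F(\Phi_t,u)\Big)\det D\Phi_t.
\end{align*}
No derivative of $u$ is differentiated in $t$. Since $A,q,F$ are $C^{1,1}$ and $u$ is bounded, both expressions are $C^{1,1}$ functions of $t$. The first has derivative $\int_P\dv\eta_i=1$ at $t=0$, so we may use the change of volume as the parameter. This gives $s_0>0$, $\Lambda_i\in\R$ and, for $|s|\le s_0$, functions $0\le w_{i,s}\in H^1(X)$ that equal $u$ outside $K_i$ and satisfy
\begin{equation}\label{eq:adjust}
V(w_{i,s})=V(u)+s,\qquad|\F(w_{i,s})-\F(u)+\Lambda_is|\le C_0s^2.
\end{equation}

\emph{Step 2: The multiplier.} Modifications of $u$ on disjoint sets change $\F$ and $V$ additively. Thus $w_{1,s}+w_{2,-s}-u$ has the same volume as $u$, and minimality gives $0\le(\Lambda_2-\Lambda_1)s+2C_0s^2$ for $s$ of both signs. Therefore $\Lambda_1=\Lambda_2=:\Lambda$. For $s<0$ we have $w_{1,s}\in\K(X)$, so $\Lambda\ge0$. If $V(u)<m$, then $w_{1,s}\in\K(X)$ also for small $s>0$, which forces $\Lambda=0$.

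\emph{Step 3: Conclusion.} Choose $r_0\le1$ with $2r_0<\dist(K_1,K_2)$ and $\overline q\,|B_{r_0}|\le s_0$. For $v$ as in the statement, $|s|\le s_0$ and the ball misses one of the sets $K_i$. Then $v+w_{i,-s}-u$ is nonnegative and has the same volume as $u$. By minimality and~\eqref{eq:adjust},
\[
\F(u)\le\F(v)+\F(w_{i,-s})-\F(u)\le\F(v)+\Lambda s+C_0s^2.\qedhere
\]
\end{proof}

\section{Lipschitz bound, non-degeneracy and bounded support}\label{sec:lip}

\begin{lemma}[Growth near the zero set]\label{lem:growth}
Let $B_r$ be a ball of radius $r\le r_0$ such that $|B_r\cap\{u=0\}|>0$. Then $u\le Cr\sqrt{\Lambda+r}$ a.e.\ in $B_{r/2}$.
\end{lemma}

\begin{proof}
Let $h\ge0$ solve $\cL h=0$ in $B_r$ with $h-u\in H^1_0(B_r)$. Put $w:=(h-u)_+$, extended by zero, and $S:=B_r\cap\{u=0\}$. We test~\eqref{eq:pen} with $v:=u+w$, for which $0\le s\le\overline q\,|S|\le Cr$. Since $f\ge0$, we have $F(x,v)\ge F(x,u)$. Since $\nabla v=\nabla h$ on $\{w>0\}$ and $\int A\nabla h\cdot\nabla w=0$, we have
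\[
\int A\nabla u\cdot\nabla u-\int A\nabla v\cdot\nabla v=\int A\nabla w\cdot\nabla w .
\]
Hence $\int|\nabla w|^2\le C(\Lambda+r)|S|$.

Let $\mu:=\inf_{B_{r/2}}h$. On $S$ we have $w=h\ge c\mu\delta/r$ by (E5). So Hardy's inequality (E6) gives
\[
\frac{c^2\mu^2}{r^2}\,|S|\le\int_{B_r}\frac{w^2}{\delta^2}\le4\int_{B_r}|\nabla w|^2\le C(\Lambda+r)|S|.
\]
As $|S|>0$, we obtain $\mu\le Cr\sqrt{\Lambda+r}$. Finally $\cL(u-h)\le M$, so (E2) and (E3) yield $u\le h+Cr^2\le C\mu+Cr^2$ in $B_{r/2}$.
\end{proof}

\begin{proposition}[Lipschitz continuity and positivity of $\Lambda$]\label{prop:lip}
The function $u$ has a Lipschitz representative, and $\cL u=f(x,u)$ in the open set $\Omega:=\{u>0\}$. Moreover, $\Lambda>0$ and $V(u)=m$.
\end{proposition}

\begin{proof}
Let $Z$ be the closed set of points all of whose neighborhoods meet $\{u=0\}$ in positive measure. It meets every sheet. Put $d:=\dist(\cdot,Z)$. Applying Lemma~\ref{lem:growth} to balls centered on $Z$ where $d<r_0/4$, and Lemma~\ref{lem:bounded} elsewhere, we find that at every Lebesgue point of $u$
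\begin{equation}\label{eq:growth}
u\le Cd\sqrt{\Lambda+d}.
\end{equation}

In the open set $X\setminus Z$ we have $u>0$ a.e. Hence $V(u+t\phi)=V(u)$ for $t>0$ and $0\le\phi\in C_c^\infty(X\setminus Z)$, and minimality gives $\cL u\ge f(x,u)$ there. Together with Lemma~\ref{lem:bounded}, this shows that $\cL u=f(x,u)\in[0,M]$ in $X\setminus Z$. So $u$ is $C^1$ in this set, and positive by the strong maximum principle. By~\eqref{eq:growth}, setting $u=0$ on $Z$ gives a continuous representative, and $\Omega=X\setminus Z$. Now (E4) in the ball with center $x\in\Omega$ and radius $\min\{d(x),1\}$ gives $|\nabla u(x)|\le C$. Thus $u$ is Lipschitz.

Take $x\in\Omega$ with $d(x)\le1$, and $z\in Z$ with $|x-z|=d(x)$. By (E5) in $B_{d(x)}(x)$, there is $c_x>0$ such that $u(y)\ge c_x|y-z|$ on the segment $[z,x]$. If $\Lambda$ were zero,~\eqref{eq:growth} would give $u(y)\le C|y-z|^{3/2}$, a contradiction as $y\to z$. So $\Lambda>0$, and $V(u)=m$ by Proposition~\ref{prop:pen}.
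\end{proof}

\begin{proposition}[Non-degeneracy and bounded support]\label{prop:nondeg}
There are $\kappa,r_1\in(0,1]$ such that
\begin{equation}\label{eq:nondeg}
\sup_{B_r(x)}u\ge\kappa r\qquad\text{for all }x\in\overline\Omega\text{ and }0<r\le r_1.
\end{equation}
Consequently, $\Omega$ is covered by finitely many balls.
\end{proposition}

\begin{proof}
Take $r_1\le r_0$ with $C_0\overline q\,|B_{r_1}|\le\Lambda/2$. Suppose that $u\le\kappa r$ in $B_r=B_r(x)$, where $\kappa\le1$ and $r\le r_1$. Choose $0\le\phi\in C^\infty_c(B_r)$ with $\phi\le1$, $\phi=1$ on $B_{r/2}$ and $|\nabla\phi|\le4/r$. We test~\eqref{eq:pen} with $v:=(u-\kappa r\phi)_+$. This function vanishes on $B_{r/2}$, so
\[
\underline q\,|\Omega\cap B_{r/2}|\le-s\le\overline q\,|B_r|.
\]
Since $u$ is Lipschitz and $F(x,u)-F(x,v)\le M\kappa r$, we also have $\F(v)-\F(u)\le C\kappa r^n$. Thus $\frac\Lambda2|s|\le C\kappa r^n$, and so $|\Omega\cap B_{r/2}|\le C\kappa r^n$. By (E1) in $B_{r/2}$,
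\[
\sup_{B_{r/4}}u\le C(\kappa^{3/2}r+r^2),
\]
with $C$ independent of $\kappa$. Fix $\kappa$, and then decrease $r_1$, so that the right hand side is at most $\kappa r/4$. The assumption then passes from $B_r$ to $B_{r/4}$, and iterating gives $u(x)=0$. This proves~\eqref{eq:nondeg} for $x\in\Omega$, and by continuity for $x\in\overline\Omega$.

By~\eqref{eq:nondeg} and the Lipschitz bound, $|\Omega\cap B_{2r_1}(x)|\ge c>0$ for every $x\in\Omega$. As $|\Omega|\le\tm$, a maximal $4r_1$-separated subset of $\Omega$ is finite. The last claim follows.
\end{proof}

\section{Regularity of the free boundary}\label{sec:fb}

This section is local, so we work on one sheet and identify it with $\R^n$. Balls written $B_R$ are now centered at the origin. Let
\[
E(v,D):=\int_D|\nabla v|^2+|D\cap\{v>0\}|.
\]
By a \emph{global minimizer} we mean a Lipschitz function $U\ge0$ on $\R^n$ that minimizes $E(\cdot,B_R)$, for every $R$, among nonnegative functions with its boundary values. We denote by $\Sing U$ the set of $y\in\partial\{U>0\}$ at which no sequence $U(y+\rho_j\,\cdot)/\rho_j$ with $\rho_j\to0$ converges locally uniformly to a function $z\mapsto(e\cdot z)_+$ with $|e|=1$.

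\begin{theorem}[\cite{AC,W,CJK,JS}; see {\cite[Chapters 7--10]{V}}]\label{th:AC}
A global minimizer $U$ satisfies $|\nabla U|=1$ on $\partial\{U>0\}$ in the viscosity sense. The set $\Sing U$ is empty if $n<n^*$, locally finite if $n=n^*$, and of Hausdorff dimension at most $n-n^*$ if $n>n^*$.
\end{theorem}

We say that a function $\psi$ has \emph{one-sided slope} $p\in\R^n$ at $y_0$ if
\[
\psi(y)=(p\cdot(y-y_0))_++o(|y-y_0|).
\]

\begin{theorem}[{\cite[Theorem 1.4]{DFS}}]\label{th:DFS}
Let $a$ be a symmetric, uniformly elliptic, Lipschitz matrix field on $B_1$. Let $w\ge0$ be Lipschitz, with $|\dv(a\nabla w)|\le K$ in $\{w>0\}$. Assume that, whenever $\psi$ has one-sided slope $p$ at $y_0\in B_1\cap\partial\{w>0\}$ and $\psi\le w$ (respectively, $\psi\ge w$) near $y_0$, one has $a(y_0)p\cdot p\le1$ (respectively, $\ge1$). There are $\delta_0,\alpha\in(0,1)$, depending only on $n$, $K$ and the ellipticity and Lipschitz bounds, such that if $|e|=1$ and
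\[
B_1\cap\{e\cdot y\le-\delta_0\}\subset B_1\cap\{w=0\}\subset\{e\cdot y\le\delta_0\},
\]
then $B_{1/2}\cap\partial\{w>0\}$ is a $C^{1,\alpha}$ graph in the direction $e$.
\end{theorem}

This theorem, which extends~\cite{DS}, is stated in~\cite{DFS} for two-phase problems. Our hypotheses make $w$ a viscosity solution in the sense of that paper, with the right hand side extended by zero. Indeed, the positive part of each test function used there has a one-sided slope, and a test function that lies above $w$ has no negative part.

\subsection{Blow-up limits}

For $x\in\partial\Omega$ and $r>0$, set
\[
u_{x,r}(y):=\frac{u\big(x+rA(x)^{1/2}y\big)}{r\sqrt{\Lambda q(x)}}.
\]
These functions vanish at $0$ and are uniformly Lipschitz. So every sequence $r_k\to0$ has a subsequence along which $u_{x,r_k}$ converges locally uniformly, and weakly in $H^1_{\rm loc}$. We call the limit a \emph{blow-up} at $x$. By~\eqref{eq:nondeg},
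\begin{equation}\label{eq:nondeg2}
\sup_{B_\rho(y)}u_{x,r}\ge c_1\rho\qquad\text{for }y\in\overline{\{u_{x,r}>0\}},\quad\rho\le1,\quad r\le r_1.
\end{equation}

\begin{lemma}[Blow-ups are minimizing cones]\label{lem:blowup}
Let $U=\lim u_{x,r_k}$ be a blow-up. Then $U$ is a $1$-homogeneous global minimizer. If $y_k\in\partial\{u_{x,r_k}>0\}$ and $y_k\to y$, then $y\in\partial\{U>0\}$. In particular, $0\in\partial\{U>0\}$.
\end{lemma}

\begin{proof}
The statement about $y_k$ follows from~\eqref{eq:nondeg2} and uniform convergence. From now on we write $u_r:=u_{x,r}$.

\emph{Step 1: Freezing the coefficients.} Fix $R$. We claim that, for small $r$ and every $v\ge0$ with $v-u_r\in H^1_0(B_R)$,
\begin{equation}\label{eq:almost}
E(u_r,B_R)\le(1+C_Rr)\,E(v,B_R)+C_Rr.
\end{equation}
To see this, scale $v$ back to the ellipsoid $D:=x+rA(x)^{1/2}B_R$ and use it in~\eqref{eq:pen}. The term containing $F$ of the competitor can be dropped, because $F\ge0$. The terms $\int_DF(\cdot,u)$ and $s^2$ are $O(r^{n+1})$. On $D$, the coefficients $A$ and $q$ lie between $1-C_Rr$ and $1+C_Rr$ times their values at $x$. Dividing by $\Lambda q(x)r^n\det A(x)^{1/2}$ gives~\eqref{eq:almost}.

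\emph{Step 2: Minimality.} Let $v\ge0$ satisfy $v-U\in H^1_0(B_R)$, and extend $v$ by $U$. Given $\sigma\in(0,1)$, take a smooth $\eta$ with $0\le\eta\le1$ that vanishes on $B_R$ and equals $1$ near $\partial B_{R+\sigma}$. We use~\eqref{eq:almost} in $B_{R+\sigma}$ with the competitor $v+\eta(u_{r_k}-U)$. It equals $v$ in $B_R$. In the annulus it is nonnegative, and its gradient is at most $C+o(1)$ as $k\to\infty$, with $C$ independent of $\sigma$. By lower semicontinuity,
\[
E(U,B_R)\le\liminf_kE(u_{r_k},B_{R+\sigma})\le E(v,B_R)+C_R\sigma .
\]
Now let $\sigma\to0$.

\emph{Step 3: Homogeneity.} The Weiss function $W(r):=E(u_r,B_1)-\int_{\partial B_1}u_r^2$ is bounded and locally absolutely continuous. Let $z_r$ be the $1$-homogeneous extension of $u_r|_{\partial B_1}$. Polar coordinates give, for a.e.\ $r$,
\begin{align*}
r\tfrac{d}{dr}E(u_r,B_1)&=\int_{\partial B_1}\big(|\nabla u_r|^2+\mathbf 1_{\{u_r>0\}}\big)-nE(u_r,B_1),\\
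nE(z_r,B_1)&=\int_{\partial B_1}\big(|\nabla u_r|^2-(\partial_\nu u_r)^2+u_r^2+\mathbf 1_{\{u_r>0\}}\big),\\
r\tfrac d{dr}\int_{\partial B_1}u_r^2&=2\int_{\partial B_1}u_r(\partial_\nu u_r-u_r).
\end{align*}
Therefore
\[
rW'(r)=n\big(E(z_r,B_1)-E(u_r,B_1)\big)+\int_{\partial B_1}(\partial_\nu u_r-u_r)^2.
\]
Since $E(z_r,B_1)\le C$, the first term is at least $-Cr$ for small $r$, by~\eqref{eq:almost}. Dividing by $r$ and integrating, we see that $|y|^{-n-2}(y\cdot\nabla u_1-u_1)^2$ is integrable near $0$. Hence, for every $R$,
\[
\int_{B_R}\frac{(y\cdot\nabla u_r-u_r)^2}{|y|^{n+2}}\,dy=\int_{B_{rR}}\frac{(y\cdot\nabla u_1-u_1)^2}{|y|^{n+2}}\,dy\longrightarrow0\qquad\text{as }r\to0.
\]
Passing to the weak limit gives $y\cdot\nabla U=U$.
\end{proof}

\subsection{The Neumann condition}

\begin{proposition}[Viscosity condition]\label{prop:visc}
Let $\psi$ have one-sided slope $p$ at $x\in\partial\Omega$. If $\psi\le u$ near $x$, then $A(x)p\cdot p\le\Lambda q(x)$. If $\psi\ge u$ near $x$, then $A(x)p\cdot p\ge\Lambda q(x)$. In particular, the Neumann condition in~\eqref{eq:problem} holds in the viscosity sense.
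\end{proposition}

\begin{proof}
Let $U$ be a blow-up at $x$, and put $\tilde p:=A(x)^{1/2}p/\sqrt{\Lambda q(x)}$. In the limit, $(\tilde p\cdot y)_+$ lies below $U$ in the first case and above $U$ in the second. By Lemma~\ref{lem:blowup} and Theorem~\ref{th:AC}, $|\tilde p|\le1$ or $|\tilde p|\ge1$, respectively. For the last statement, take $\psi=\varphi_+$.
\end{proof}

\subsection{The regular and singular sets}

Let $\alpha$ be the exponent provided by Theorem~\ref{th:DFS} in the next proof. Let $\Reg$ be the set of points of $\partial\Omega$ near which $\Omega$ is the region on one side of a $C^{1,\alpha}$ graph. It is open in $\partial\Omega$, so $\Sing:=\partial\Omega\setminus\Reg$ is compact.

\begin{lemma}[Flat points are regular]\label{lem:flat}
There is $\varepsilon>0$ such that $x\in\partial\Omega$ belongs to $\Reg$ whenever $|u_{x,r}-(e\cdot y)_+|\le\varepsilon$ in $B_2$ for some $r\le r_1$ and some unit vector $e$.
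\end{lemma}

\begin{proof}
Put $w:=u_{x,r}$, $\chi(y):=x+rA(x)^{1/2}y$ and
\[
a:=\frac{q(x)}{q\circ\chi}\,A(x)^{-1/2}(A\circ\chi)\,A(x)^{-1/2}.
\]
In $\Omega$, the function $-\dv(q^{-1}A\nabla u)=q^{-1}f(\cdot,u)+q^{-2}A\nabla u\cdot\nabla q$ is bounded. Hence $\dv(a\nabla w)$ is bounded in $\{w>0\}$. By Proposition~\ref{prop:visc}, Theorem~\ref{th:DFS} applies to $a$ and $w$, with $\delta_0$ and $\alpha$ independent of $x$ and $r$.

Choose $\varepsilon<\min\{1,c_1\}\,\delta_0$ and let $y\in B_1$. If $e\cdot y>\delta_0$, then $w(y)>0$. If $e\cdot y\le-\delta_0$, then $w\le\varepsilon$ in $B_{\delta_0}(y)$, so $w(y)=0$ by~\eqref{eq:nondeg2}. Thus the free boundary of $w$ in $B_{1/2}$ is a $C^{1,\alpha}$ graph, with $w>0$ above it and $w=0$ below it.
\end{proof}

\begin{proposition}[The singular set]\label{prop:sing}
The set $\Sing$ is empty if $n<n^*$, finite if $n=n^*$, and of Hausdorff dimension at most $n-n^*$ if $n>n^*$.
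\end{proposition}

\begin{proof}
We follow Federer's argument. Let $U=\lim u_{x,r_k}$ be a blow-up at $x\in\Sing$, and put $\Sigma_k:=\{y:x+r_kA(x)^{1/2}y\in\Sing\}$. We claim that
\begin{equation}\label{eq:usc}
\text{every limit point of a sequence }y_k\in\Sigma_k\text{ lies in }\Sing U.
\end{equation}
Suppose that $y_k\to y\notin\Sing U$ along a subsequence. Since $y\in\partial\{U>0\}$, there are $\rho>0$ and a unit vector $e$ with $|U(y+\rho z)/\rho-(e\cdot z)_+|\le\varepsilon/2$ for $z\in B_2$. Let $x_k:=x+r_kA(x)^{1/2}y_k$. As $A$ and $q$ are continuous, $u_{x_k,\rho r_k}\to U(y+\rho\,\cdot)/\rho$ uniformly in $B_2$. Lemma~\ref{lem:flat} then gives $x_k\in\Reg$ for large $k$, a contradiction. We now combine~\eqref{eq:usc} with Theorem~\ref{th:AC}.

If $n<n^*$, taking $y_k=0$ shows that $\Sing$ is empty.

Let $n=n^*$, and suppose that distinct singular points $x_k$ converge to $x$. Blow up along $r_k:=|A(x)^{-1/2}(x_k-x)|$. Then $\Sing U$ contains a unit vector, and hence a ray by homogeneity. This is impossible, so the compact set $\Sing$ is finite.

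Let $n>n^*$, and suppose that $\cH^\gamma(\Sing)>0$ for some $\gamma>n-n^*$. By the density theorem for the Hausdorff content $\cH^\gamma_\infty$ \cite[2.10.19]{F}, there are $x\in\Sing$, $c>0$ and $r_k\to0$ with $\cH^\gamma_\infty(\Sing\cap B_{r_k}(x))\ge cr_k^\gamma$. Thus $\cH^\gamma_\infty(\Sigma_k\cap B_R)\ge c'>0$ for $R:=\lambda^{-1/2}$. Pass to a subsequence with a blow-up $U$. Since $\cH^\gamma(\Sing U)=0$, some open set of content less than $c'$ contains $\Sing U$. By~\eqref{eq:usc}, it contains $\Sigma_k\cap B_R$ for large $k$, a contradiction.
\end{proof}

\begin{proposition}[The regular set]\label{prop:reg}
The function $u|_\Omega$ is $C^{1,\alpha}$ up to $\Reg$, and $A\nabla u\cdot\nabla u=\Lambda q$ on $\Reg$. If $A,q,f$ are smooth, then $\Reg$ is smooth and $u\in C^\infty(\Omega\cup\Reg)$.
\end{proposition}

\begin{proof}
The first statement is the boundary estimate~\cite[Corollary 8.36]{GT}. It shows that $u$ itself has one-sided slope $\nabla u(x_0)$ at each $x_0\in\Reg$. So the Neumann condition follows from Proposition~\ref{prop:visc} with $\psi=u$.

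For smooth data, $u$ is smooth in $\Omega$ by interior regularity. At the boundary we use the hodograph transform of~\cite{KN}, in variational form. Choose coordinates with $\partial_nu(x_0)>0$. Near $x_0$, the map $x\mapsto y=(x',u(x))$ is a $C^{1,\alpha}$ diffeomorphism from $\overline\Omega$ onto a relatively open subset of $\{y_n\ge0\}$. Write its inverse as $x=(y',w(y))$. Then $\nabla u=(-\nabla'w,1)/\partial_nw$ and $dx=\partial_nw\,dy$. So the local contribution to $\F+\Lambda V$ becomes $\int G(y,w,\nabla w)\,dy$, where
\[
G(y,z,p):=\frac{A(y',z)\,\zeta\cdot\zeta}{p_n}+\big(\Lambda q(y',z)-2F((y',z),y_n)\big)\,p_n,\qquad\zeta:=(-p',1).
\]
This integrand is smooth for $p_n>0$. Its second derivative with respect to $p$ in a direction $\pi\ne0$ is $2A\sigma\cdot\sigma/p_n>0$, where $\sigma:=(\pi',0)+\pi_n\zeta/p_n\ne0$.

Compactly supported variations of $w$ in $\{y_n>0\}$ correspond to compactly supported variations of $u$ in $\Omega$, and leave $V$ unchanged. Hence $\dv G_p=G_z$ in $\{y_n>0\}$. On $\{y_n=0\}$ we have $G_{p_n}=\Lambda q-A\nabla u\cdot\nabla u=0$. Therefore $\int(G_p\cdot\nabla\phi+G_z\phi)=0$ for all test functions $\phi$, including those that do not vanish on $\{y_n=0\}$.

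It follows that each tangential difference quotient $\omega$ of $w$ satisfies, for the same test functions,
\[
\int(a\nabla\omega+g)\cdot\nabla\phi+(\beta\cdot\nabla\omega+h)\phi=0.
\]
Here $a$ is uniformly elliptic, and $a,g,\beta,h$ are bounded in $C^{0,\alpha}$ independently of the step, because $w\in C^{1,\alpha}$. The Schauder estimate for this conormal problem~\cite{ADN,Lie} bounds the $C^{1,\alpha}$ norm of $\omega$ on a smaller half-ball by $C(\|\omega\|_{L^\infty}+\|g\|_{C^{0,\alpha}}+\|h\|_{C^{0,\alpha}})$. So $\partial_iw\in C^{1,\alpha}$ for $i<n$, and solving the equation for $\partial_n^2w$ gives $w\in C^{2,\alpha}$. Repeating the argument for higher tangential derivatives gives $w\in C^\infty$ up to $\{y_n=0\}$. Since $\partial\Omega$ is locally the graph of $w(\cdot,0)$, the proposition follows.
\end{proof}

\begin{remark}\label{rem:one}
For $n=1$, everything up to Proposition~\ref{prop:visc} holds without change, and so does Section~\ref{sec:proof}. The only possible blow-ups are $y_+$ and $(-y)_+$. If free boundary points $x_k\neq x$ converged to $x$, blowing up as in the case $n=n^*$ would produce a free boundary point at $\pm1$. So $\partial\Omega$ is finite, $\Omega$ lies on one side of each of its points, and the remaining assertions follow from the differential equation and Proposition~\ref{prop:visc}.
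\end{remark}

\section{Proof of Theorems~\ref{th:low} and~\ref{th:main}}\label{sec:proof}

\subsubsection*{Step 1: A minimizing sequence is concentrated on few cells}
The Faber--Krahn inequality on each sheet gives $\lambda_1(B^{\tm})\int v^2\le\int|\nabla v|^2$ for $v\in\K(X)$. By (H3) and $F(x,0)=0$,
\[
\F(v)\ge\Big(\lambda-\frac{2b}{\lambda_1(B^{\tm})}\Big)\int|\nabla v|^2-2N\tm .
\]
So $\inf_{\K(X)}\F$ is finite, and a minimizing sequence $v_k$ is bounded in $H^1(X)$.

Divide each sheet into the \emph{cells} $Tz+[0,T)^n$, $z\in\Z^n$. For each $k$, list distinct cells $Q_{k,1},Q_{k,2},\dots$ that cover $\{v_k>0\}$ up to a null set, in such a way that $|Q_{k,j}\cap\{v_k>0\}|$ is nonincreasing in $j$. This measure is then at most $\tm/j$. Fix $p>2$ such that $H^1$ of a cell embeds in $L^p$, and put $\theta:=1-2/p$. By the inequalities of H\"older and Sobolev,
\[
\sum_{j>l}\int_{Q_{k,j}}v_k^2\le C\,l^{-\theta}\sum_{j>l}\|v_k\|_{H^1(Q_{k,j})}^2\le C\,l^{-\theta}.
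\]
Since $F(x,t)\le N't+M't^2$ and $|\{v_k>0\}|\le\tm$, it follows that
\begin{equation}\label{eq:tail}
\sum_{j>l}\int_{Q_{k,j}}F(x,v_k)\le C\,l^{-\theta/2}\qquad\text{for all }k,l\geq1.
\end{equation}

\subsubsection*{Step 2: Existence of a generalized minimizer}
Pass to a diagonal subsequence along which each pair $i,j$ satisfies one of two alternatives. Either $\dist(Q_{k,i},Q_{k,j})\to\infty$, or for large $k$ the two cells lie on the same sheet and differ by a translation independent of $k$. The second alternative is an equivalence relation. Let $I\subset\N$ contain one index from each class.

For $i\in I$, let $\tau_{k,i}$ be the lattice translation from the $i$-th sheet onto the sheet of $Q_{k,i}$ that takes $[0,T)^n$ to $Q_{k,i}$. Along a further subsequence, $v_k\circ\tau_{k,i}$ converges weakly in $H^1$, in $L^2_{\rm loc}$ and a.e., for every $i\in I$. Define $u\ge0$ to be this limit on the $i$-th sheet if $i\in I$, and zero on the other sheets.

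For fixed $R$ and finitely many $i\in I$, the balls $\tau_{k,i}(B_R)$ are disjoint when $k$ is large. Periodicity, lower semicontinuity and Fatou's lemma therefore give
\[
u\in\K(X),\qquad\int_XA\nabla u\cdot\nabla u\le\liminf_k\int_XA\nabla v_k\cdot\nabla v_k.
\]
For each $j$, let $i\in I$ be equivalent to $j$. For large $k$ we have $Q_{k,j}=\tau_{k,i}(Q_j)$, where $Q_j$ is a fixed cell of the $i$-th sheet, and the cells $Q_j$ are distinct. By periodicity, convergence in $L^2_{\rm loc}$,~\eqref{eq:tail} and $F\ge0$,
\[
\limsup_k\int_XF(x,v_k)\le\sum_{j\le l}\int_{Q_j}F(x,u)+C\,l^{-\theta/2}\le\int_XF(x,u)+C\,l^{-\theta/2}.
\]
Letting $l\to\infty$, we get $\F(u)\le\lim_k\F(v_k)$. So $u$ is a generalized minimizer.

\subsubsection*{Step 3: Return to $\R^n$}
By Proposition~\ref{prop:nondeg}, $u$ is nonzero on only finitely many sheets, and has compact support on each. Translate these finitely many functions by vectors of $T\Z^n$ so that their supports become disjoint in $\R^n$, and add them. By periodicity, the sum has the same energy and volume as $u$. Hence
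\[
\min_{\K(\R^n)}\F=\min_{\K(X)}\F .
\]
Thus $\F$ has a minimizer in $\K(\R^n)$, and every such minimizer is a generalized minimizer.

Sections~\ref{sec:pen}--\ref{sec:fb} therefore apply to it. Proposition~\ref{prop:lip} gives the Lipschitz continuity, the equation, $\Lambda>0$ and $\int_\Omega q=m$. Proposition~\ref{prop:nondeg} shows that $\Omega$ is bounded, and Proposition~\ref{prop:visc} gives the Neumann condition. Assertions (1) and (2) of Theorem~\ref{th:main} are Propositions~\ref{prop:reg} and~\ref{prop:sing}. For $n\le4$ and smooth data we have $\partial\Omega=\Reg$, and Theorem~\ref{th:low} follows. \qed

\end{document}
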